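\documentclass[11pt,letterpaper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,fullpage}
\usepackage[authoryear]{natbib}
\usepackage{hyperref}
\newcommand{\E}{\mathop{\mathbb{E}}}
\newcommand{\RUS}{R_{\mathsf{US}}^T}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title{Short proofs of the tight bounds on untruthful swap regret\\ in Bayesian games}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Players of a Bayesian game approach the set of communication equilibria if each of them
minimizes untruthful swap regret. Fujii (2023) introduced this regret and determined its
optimal dependence on the number of types $K$: an efficient algorithm achieves
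$O(\sqrt{T\log K})$ over $T$ rounds for a fixed number of actions, and no algorithm does
better once $T=\Omega(K^2\log K)$.

We give short proofs of both bounds, each in a stronger form. The upper bound follows from
one instance of exponential weights per type. The lower bound, which accounts for most of
the length of the original argument, follows from an adversary that pushes two groups of
types apart and tosses a coin only when they are apart. Its analysis consists of a linear
recurrence and the expected distance of a simple random walk from the origin. It gives
$\Omega(\sqrt{T\log\min\{K,T\}})$ for all $K$ and $T$.
\end{abstract}

\section{Introduction}
In games with complete information, correlated equilibria \citep{Aum74} can be computed by
letting every player minimize internal or swap regret \citep{FV97,HM00,BM07}. In Bayesian
games, each player also has a private type, and correlated equilibria have several
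inequivalent extensions \citep{Forges93}. In a \emph{communication equilibrium}
\citep{Myerson82}, players report their types to a mediator and receive recommended actions.
Nobody gains by lying, disobeying, or doing both.

\citet{Fujii23} identified the corresponding regret, called \emph{untruthful swap regret}
and denoted by $\RUS$. His main result is the following pair of bounds for a player with
types $\Theta$ and actions $A$.
\begin{itemize}
\item[(U)] An algorithm running in polynomial time per round guarantees
$\RUS\le\sqrt{\frac12T\log|\Theta|}+6\sqrt{T|A|\log|A|}$.
\item[(L)] Let $|A|=2$, let the prior be uniform, let $|\Theta|$ be a power of two, and let
$T\ge2^{-49}|\Theta|^2\log_2|\Theta|$ be a multiple of $\log_2|\Theta|-1$. Then every
randomized algorithm has expected regret at least $2^{-28}\sqrt{T\log_2|\Theta|}$ against
some oblivious adversary.
\end{itemize}
The proof of (U) describes a polytope of deviation matrices and decomposes it into two
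layers of learners, one of which needs an adaptive regret bound. The proof of (L) is much
longer. It uses a hidden random labeling of the types, telescoping sums over chains of
misreports, a matching defined by conditional quantiles, and optional stopping for a walk
whose step sizes are chosen by the algorithm. We know of no other proof of (L). This leads
to the question of the present paper:
\begin{center}
\textit{Can the optimal dependence on the number of types be established by elementary means?}
\end{center}
We show that it can, with the following results.
\begin{itemize}
\item A single layer of exponential weights efficiently achieves
$\RUS\le\sqrt{\frac12T(\ln|\Theta|+|A|\ln|A|)}$. This gives (U), with a different
algorithm, and hence the polynomial-time computation of approximate communication
equilibria (Section~\ref{sec:ub}).
\item Every algorithm has expected regret at least
$\frac1{80}\sqrt{T\log_2(2\min\{|\Theta|,T\})}$ on some reward sequence, with no condition
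on $T$ or $|\Theta|$. This gives (L) with $1/400$ in place of $2^{-28}$
(Section~\ref{sec:lb}).
\end{itemize}
No result of \citet{Fujii23} is used in the proofs. Apart from textbook facts, the only
ingredient we quote is the regret bound of exponential weights. We do not revisit his
bounds on the price of anarchy, which are independent of (U) and (L).

\paragraph{Other related work}
Our algorithm is assembled from known ideas. Playing a fixed point of a learned mixture of
deviations goes back to \citet{SL07}, \citet{BM07}, and \citet{Gor08}. \citet{Bai22} made
exponential weights over exponentially many deviations efficient by factorizing the
partition function. \citet{Dann23} used the product form of maximum-entropy distributions
over swap functions. They also obtained an efficient $O(|\Theta||A|\sqrt T)$ bound on the
Bayesian swap regret of \citet{MMSS22}. Learning a report and an action map for each type
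separately is already part of Fujii's algorithm.

Our lower bound keeps the outline of Fujii's. One part of the types is made to play
diversely, and the other part receives random rewards and regrets not having imitated the
best branch of a binary tree over the first part. Gaining one random-walk deviation per
level of such a tree is the classical argument for prediction with experts; see
\citet{BPS09}. Adversaries that adapt in order to force diverse play appear in the swap
regret lower bounds of \citet{BM07} and \citet{Ito20}. They also appear in the linear swap
regret lower bound of \citet{AFFLS26}, which concerns a different decision set, the product
of an $\ell_1$ ball and an $\ell_\infty$ ball. What we add is the push-or-toss rule of
Section~\ref{sec:adv} and its analysis.

\section{Communication equilibria and untruthful swap regret}\label{sec:concept}
The definitions in this section follow \citet{Fujii23}. A Bayesian game has $n$ players.
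Player $i$ has a finite set of types $\Theta_i$, a finite set of actions $A_i$, and a payoff
$v_i(\theta;a)\in[0,1]$. The type profile $\theta$ is drawn from a prior $\rho$. A mediator
is a map $\mu$ from type profiles to distributions over action profiles.

\begin{definition}[$\epsilon$-Approximate communication equilibria]
A mediator $\mu$ is an $\epsilon$-approximate communication equilibrium if, for all $i$,
$\psi\colon\Theta_i\to\Theta_i$, and $\phi\colon\Theta_i\times A_i\to A_i$,
\begin{equation}\label{eq:ic}
\E_{\theta\sim\rho}\Bigl[\E_{a\sim\mu(\psi(\theta_i),\theta_{-i})}
v_i(\theta;\phi(\theta_i,a_i),a_{-i})-\E_{a\sim\mu(\theta)}v_i(\theta;a)\Bigr]\le\epsilon.
\end{equation}
\end{definition}

We call $\mu$ an $\epsilon$-approximate \emph{agent-normal-form correlated equilibrium}
(ANFCE) if it satisfies two conditions. First, \eqref{eq:ic} holds whenever $\psi$ is the
identity. Second, $\mu(\theta)$ is the law of $(s_i(\theta_i))_i$ for some random maps
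$s_i\colon\Theta_i\to A_i$ whose joint law does not depend on $\theta$.

For the learning problem of a single player we drop the index $i$, so that $\Theta$, $A$,
and $\rho$ denote that player's types, actions, and marginal prior. In round $t\in[T]$, the
player chooses $\pi^t\in\Delta(A)^\Theta$ and then observes a reward vector
$u^t\in[0,1]^{\Theta\times A}$. We write $\pi^t(\theta;a)$ for the probability of $a$ under
$\pi^t(\theta)$.

\begin{definition}[Untruthful swap regret]\label{def:regret}
\[
\RUS=\max_{\substack{\psi\colon\Theta\to\Theta\\ \phi\colon\Theta\times A\to A}}\
\sum_{t=1}^T\ \E_{\theta\sim\rho}\Bigl[\E_{a\sim\pi^t(\psi(\theta))}u^t(\theta,\phi(\theta,a))
-\E_{a\sim\pi^t(\theta)}u^t(\theta,a)\Bigr].
\]
\end{definition}

\section{Algorithm for minimizing untruthful swap regret}\label{sec:ub}
This section presents the algorithm and its guarantees; the proofs are in
Appendix~\ref{app:ub}. As in the original analysis, running time counts operations on real
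numbers, including exponentiation.

\subsection{Exponential weights over the deviations of one type}
A deviation of one type is a pair $d=(\theta',f)$ in $D=\Theta\times A^A$: report $\theta'$
and apply $f$ to the recommendation. For $\pi\in\mathbb R^{\Theta\times A}$, define
$d\pi\in\mathbb R^A$ by $(d\pi)(a')=\sum_{a:f(a)=a'}\pi(\theta';a)$. Since $\psi(\theta)$
and $\phi(\theta,\cdot)$ can be chosen separately for each $\theta$,
\begin{equation}\label{eq:split}
\RUS=\sum_{\theta\in\Theta}\rho(\theta)\,\max_{d\in D}\sum_{t=1}^T
\bigl\langle d\pi^t-\pi^t(\theta),\,u^t(\theta,\cdot)\bigr\rangle.
\end{equation}

\paragraph{Algorithm 1}
Let $\eta=\sqrt{8\ln|D|/T}$. In round $t$, define for each type $\theta$ the distribution
$q^t_\theta$ on $D$ by
\[
q_\theta^t(d)\propto\exp\Bigl(\eta\sum_{s<t}\langle d\pi^s,u^s(\theta,\cdot)\rangle\Bigr),
\]
and play $\pi^t\in\Delta(A)^\Theta$ satisfying
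\begin{equation}\label{eq:fix}
\pi^t(\theta)=\sum_{d\in D}q^t_\theta(d)\,d\pi^t\qquad\text{for all }\theta\in\Theta.
\end{equation}

Although $D$ is exponentially large, the weights factorize over actions.

\begin{lemma}\label{lem:fix}
Equation~\eqref{eq:fix} has a unique solution in $\Delta(A)^\Theta$, and it can be computed
in time $O(|\Theta|^3|A|^3)$ per round.
\end{lemma}

\begin{theorem}\label{thm:ub}
For every prior and every reward sequence, Algorithm~1 satisfies
\[
\RUS\le\sqrt{\tfrac12T\bigl(\ln|\Theta|+|A|\ln|A|\bigr)}
\le\sqrt{\tfrac12T\ln|\Theta|}+\sqrt{\tfrac12T|A|\ln|A|}.
\]
\end{theorem}

\subsection{Application to equilibrium computation}
Running Algorithm~1 for all players recovers the computational consequence of (U), by the
same sampling argument as in \citet{Fujii23}.

\begin{corollary}\label{cor:com}
Suppose that we can evaluate each $v_i$ and sample from $\rho$ conditioned on any
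$\theta_i$. Then, with probability at least $1-\delta$, we can compute a succinctly
represented mediator that is both an $\epsilon$-approximate communication equilibrium and
an $\epsilon$-approximate ANFCE. The running time is polynomial in $n$, $\max_i|\Theta_i|$,
$\max_i|A_i|$, $1/\epsilon$, and $\log(1/\delta)$.
\end{corollary}

\section{Lower bound for untruthful swap regret}\label{sec:lb}
Throughout this section, $|A|\ge2$ and $\rho$ is uniform on $K=|\Theta|$ types. We describe
the adversary here and prove the numbered statements in Appendix~\ref{app:lb}.

A misreport is profitable only if the algorithm treats types differently, so the adversary
has to force differences. Fujii draws all rewards in advance. He can then guarantee a
difference only at a constant fraction of the branching points, and much of his proof is
needed because the algorithm controls which ones. Our adversary waits until a difference is
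present. The waiting time may grow geometrically from one level of the tree to the next.
However, it starts at the scale of the regret, roughly $\sqrt T$, so there is room for
$\Omega(\log T)$ levels.

\subsection{Reduction to a deterministic algorithm}
Suppose that a randomized algorithm has expected regret at most $R$ on every fixed reward
sequence. Note that $R\ge0$. Replace each $\pi^t$ by its expectation over the algorithm's
internal randomness. Regret is a maximum of linear functions of $(\pi^t)_t$, so by Jensen's
inequality the resulting deterministic algorithm has regret at most $R$ on every sequence.
We work with this algorithm from now on, which has two advantages.
\begin{itemize}
\item The adversary may look at $\pi^t$ before choosing $u^t$, since $\pi^t$ is a function
of the earlier rewards. Each outcome of the adversary's coins still yields one fixed
sequence.
\item The bound $R$ holds for every prefix of a sequence, since a prefix can be completed
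with all-zero reward vectors without changing its regret.
\end{itemize}

Fix a surjection $\sigma\colon A\to\{-1,+1\}$. The adversary chooses
$r^t\in[-1,1]^\Theta$ and sets $u^t(\theta,a)=\frac12(1+\sigma(a)r^t(\theta))$. Let
$x^t(\theta)=\E_{a\sim\pi^t(\theta)}\sigma(a)\in[-1,1]$, so that type $\theta$ earns
$\frac12(1+x^t(\theta)r^t(\theta))$ in round $t$. The regret bound gives
\begin{equation}\label{eq:key}
\sum_{t\le\tau}\sum_{\theta\in\Theta}\bigl(y^t(\theta)-x^t(\theta)\bigr)r^t(\theta)\le2KR
\qquad\text{for all }\tau\le T,
\end{equation}
provided that, for each $\theta$, the sequence $(y^t(\theta))_t$ is one of the following:
\begin{itemize}
\item constantly $+1$ or constantly $-1$ (type $\theta$ plays a fixed action);
\item $(x^t(\theta'))_t$ for some $\theta'$ (type $\theta$ reports $\theta'$ and obeys).
\end{itemize}
Types that we do not mention report truthfully and obey, and so contribute zero.
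Inequality~\eqref{eq:key} holds for every outcome of the coins, so $y$ may be chosen in
hindsight.

\subsection{Pushes and tosses}\label{sec:adv}
For a function $h$ on types and a set $I$ of types, let $h(I)$ denote the average of $h$
over $I$. Let $B\ge1$ be an integer with $64^B\le\min\{K,T\}$, and let
$L=\lceil T/(2B)\rceil$. Choose $I_0\subseteq\Theta$ whose size is a power of two in
$[K/4,K/2]$, and let $J=\Theta\setminus I_0$. Since $K/4\ge2^B$, the set $I_0$ can be halved
$B$ times.

The adversary plays phases $b=1,\dots,B$. At the start of phase $b$, it splits $I_{b-1}$
into equal halves $I_b^+$ and $I_b^-$ by any fixed rule. In each round $t$ of the phase, it
computes the gap $g^t=x^t(I_b^+)-x^t(I_b^-)$ and acts as follows.
\begin{itemize}
\item \textbf{Push}, if $g^t<1$. Set $r^t=+1$ on $I_b^+$, $r^t=-1$ on $I_b^-$, and $r^t=0$
elsewhere.
\item \textbf{Toss}, if $g^t\ge1$. Draw a fresh uniform sign $\xi^t$. Set $r^t=\xi^t/g^t$ on
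all of $J$, and $r^t=0$ elsewhere.
\end{itemize}
The \emph{score} of a type $\theta\in I_0$ measures what $J$ would have gained so far by
imitating it:
\[
G(\theta)=\sum_{\text{tosses $t$ so far}}\bigl(x^t(\theta)-x^t(J)\bigr)\,\xi^t/g^t.
\]
The phase ends with its $L$th toss. Then $I_b$ is defined to be the half with the larger
average score, with ties going to $I_b^+$. The adversary stops after phase $B$ or after
round $T$, whichever comes first.

An algorithm with small regret cannot resist pushes for long.

\begin{lemma}\label{lem:push}
For every outcome of the coins, there are at most $6\cdot5^BR$ pushes.
\end{lemma}

The factor $1/g^t$ makes the difference between the average scores of the two halves a
simple random walk, whatever the algorithm does. Each phase therefore adds
$\Omega(\sqrt L)$ to the expected score of the surviving types.

\begin{lemma}\label{lem:toss}
If all $B$ phases are completed for every outcome of the coins, then
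$R\ge\frac B8\sqrt{L/3}$.
\end{lemma}

Choosing $B$ as large as possible gives the lower bound.

\begin{theorem}\label{thm:lb}
Let $|A|\ge2$, let $\rho$ be uniform on $K$ types, and let $T\ge1$. For every randomized
algorithm, there is a fixed reward sequence on which
\[
\E\bigl[\RUS\bigr]\ge\frac1{80}\sqrt{T\log_2\bigl(2\min\{K,T\}\bigr)}.
\]
In particular, $\E[\RUS]\ge\frac1{400}\sqrt{T\log_2K}$ on this sequence if
$T\ge2^{-49}K^2\log_2K$.
\end{theorem}

\begin{remark}
Fujii's instance has rewards in $\{0,1\}$, and Theorem~\ref{thm:lb} also holds under this
restriction. Given an algorithm for binary rewards, feed it independent random roundings
$\hat u^t$ with mean $u^t$, and let $\bar\pi^t=\E\pi^t$. This defines a deterministic
algorithm for rewards in $[0,1]$. Because $\pi^t$ is independent of $\hat u^t$, each pair
$(\psi,\phi)$ has expected gain on $(\pi,\hat u)$ equal to its gain on $(\bar\pi,u)$. So the
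expected regret on some binary sequence is at least the regret of $\bar\pi$ on $u$.
\end{remark}

\appendix

\section{Proofs for untruthful swap regret minimization}\label{app:ub}

\begin{proof}[Proof of Lemma~\ref{lem:fix}]
Define the linear map $F$ by $(F\pi)(\theta)=\sum_dq^t_\theta(d)\,d\pi$. It preserves the
affine space $H=\{\pi:\sum_a\pi(\theta;a)=1\text{ for all }\theta\}$ and its closed subset
$\Delta(A)^\Theta$. For $\pi,\pi'\in H$ and $d=(\theta',f)$, we have
\[
\|d\pi-d\pi'\|_1\le\max_\theta\|\pi(\theta)-\pi'(\theta)\|_1,
\]
and the left side is zero when $f$ is constant. Each $q_\theta^t$ has full support, so $F$
is a strict contraction of $H$ in the metric on the right side. It thus has a unique fixed
point in $H$, and this point lies in $\Delta(A)^\Theta$.

To compute the matrix of $F$, maintain the numbers
\[
M_{\theta,\theta'}(a,a')=\exp\Bigl(\eta\sum_{s<t}\pi^s(\theta';a)\,u^s(\theta,a')\Bigr),
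\qquad Z_{\theta,\theta'}(a)=\sum_{a'}M_{\theta,\theta'}(a,a').
\]
Then $q^t_\theta(\theta',f)\propto\prod_aM_{\theta,\theta'}(a,f(a))$. Summing over $f$ shows
that the report $\theta'$ has probability
$w_\theta(\theta')\propto\prod_aZ_{\theta,\theta'}(a)$. Given $\theta'$, the value $f(a)$
has a law proportional to $M_{\theta,\theta'}(a,\cdot)$. Hence
\[
(F\pi)(\theta;a')=\sum_{\theta',a}w_\theta(\theta')\,
\frac{M_{\theta,\theta'}(a,a')}{Z_{\theta,\theta'}(a)}\,\pi(\theta';a).
\]
These coefficients take time $O(|\Theta|^2|A|^2)$ per round. Gaussian elimination then finds
the unique $\pi\in H$ with $F\pi=\pi$.
\end{proof}

We use the standard guarantee for exponential weights \citep[Theorem~2.2]{PLG}. For a
finite set $D$ and any vectors $c^1,\dots,c^T\in[0,1]^D$, the distributions
$q^t(d)\propto\exp(\eta\sum_{s<t}c^s(d))$ with $\eta=\sqrt{8\ln|D|/T}$ satisfy
\[
\max_{d\in D}\sum_{t=1}^T\bigl(c^t(d)-\langle q^t,c^t\rangle\bigr)\le\sqrt{\tfrac12T\ln|D|}.
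\]

\begin{proof}[Proof of Theorem~\ref{thm:ub}]
Fix $\theta$ and take $c^t(d)=\langle d\pi^t,u^t(\theta,\cdot)\rangle\in[0,1]$. By
\eqref{eq:fix}, $\langle q^t_\theta,c^t\rangle=\langle\pi^t(\theta),u^t(\theta,\cdot)\rangle$.
So each maximum in \eqref{eq:split} is at most $\sqrt{\frac12T\ln|D|}$, where
$\ln|D|=\ln|\Theta|+|A|\ln|A|$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:com}]
Let $T=1+\lceil2\epsilon^{-2}\max_i(\ln|\Theta_i|+|A_i|\ln|A_i|)\rceil$. Each player $i$ runs
Algorithm~1 on empirical estimates of
\[
u_i^t(\theta_i,a_i)=\E_{\theta_{-i}\sim\rho|\theta_i}\
\E_{a_j\sim\pi_j^t(\theta_j)\ (j\ne i)}v_i(\theta;a).
\]
Use $O(\epsilon^{-2}\log(2nT\max_i|\Theta_i||A_i|/\delta))$ fresh samples for each estimate.
By Hoeffding's inequality and a union bound, all errors are at most $\epsilon/4$ with
probability at least $1-\delta$. In that event, Theorem~\ref{thm:ub} bounds each player's
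regret for the exact rewards by $\epsilon T/2+2(\epsilon/4)T=\epsilon T$.

Output $\mu(\theta)=\frac1T\sum_t\bigotimes_i\pi_i^t(\theta_i)$. In each product, the report
of player $i$ affects only the $i$th factor. Hence the left side of \eqref{eq:ic} is $1/T$
times the sum in Definition~\ref{def:regret}, and is at most $\epsilon$. Finally, $\mu$ is
induced by drawing $t$ uniformly and then drawing every $s_i(\theta_i)\sim\pi^t_i(\theta_i)$
independently. It is therefore also an $\epsilon$-approximate ANFCE.
\end{proof}

\section{Proof of the lower bound}\label{app:lb}
Let $S_m$ be a sum of $m$ independent uniform signs. We need the following form of
Khintchine's inequality:
\begin{equation}\label{eq:walk}
\E|c+S_m|\ge\E|S_m|\ge\sqrt{m/3}\qquad\text{for all }c\in\mathbb R.
\end{equation}
The first inequality follows from the symmetry of $S_m$ and $|c+S_m|+|c-S_m|\ge2|S_m|$. The
second follows from H\"older's inequality
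$m=\E S_m^2\le(\E|S_m|)^{2/3}(\E S_m^4)^{1/3}$ and $\E S_m^4\le3m^2$.

\subsection{Analysis of the pushes}
\begin{proof}[Proof of Lemma~\ref{lem:push}]
Let $P_b$ be the number of pushes made in phases $1,\dots,b$, with $P_0=0$. Consider a phase
$b$ that is started, and let $k=|I_b^+|=|I_b^-|\ge2^{-b-2}K$. Apply \eqref{eq:key} at the
last round played in this phase, with $y=+1$ on $I_b^+$ and $y=-1$ on $I_b^-$. The rounds
contribute to the left side as follows.
\begin{itemize}
\item A push of phase $b$ contributes $k(1-x^t(I_b^+))+k(1+x^t(I_b^-))=k(2-g^t)\ge k$.
\item An earlier push contributes at least $-4k$, since each of the $2k$ deviating types
contributes at least $-2$.
\item A toss contributes $0$, since $r^t$ vanishes on $I_0$.
\end{itemize}
Thus $k(P_b-P_{b-1})-4kP_{b-1}\le2KR$, which gives
\[
P_b\le5P_{b-1}+2^{b+3}R.
\]
This also holds for a phase that is never started, because then $P_b=P_{b-1}$. Unrolling the
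recurrence gives $P_B\le8\cdot5^BR\sum_{b\ge1}(2/5)^b\le6\cdot5^BR$.
\end{proof}

\subsection{Analysis of the tosses}
\begin{proof}[Proof of Lemma~\ref{lem:toss}]
Let $G_b$ be the score at the end of phase $b$, with $G_0=0$. Since $I_b$ is the better of
two equal halves of $I_{b-1}$,
\[
G_b(I_b)=G_b(I_{b-1})+\tfrac12\bigl|G_b(I_b^+)-G_b(I_b^-)\bigr|.
\]
Condition on the coins of the earlier phases, which determine $I_{b-1}$, $I_b^\pm$, and
$G_{b-1}$.

Each of the $L$ tosses of phase $b$ changes $G(I_{b-1})$ by a fresh sign times a number
determined by the previous coins. So the first term has conditional expectation
$G_{b-1}(I_{b-1})$.

The same toss changes $G(I_b^+)-G(I_b^-)$ by exactly $g^t\cdot\xi^t/g^t=\xi^t$. So the
second term is distributed as $\frac12|c+S_L|$ for a constant $c$.

By \eqref{eq:walk}, $\E G_b(I_b)\ge\E G_{b-1}(I_{b-1})+\frac12\sqrt{L/3}$, and therefore
\[
\E G_B(I_B)\ge\tfrac B2\sqrt{L/3}.
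\]
On the other hand, take any $\theta\in I_B$ and let every type in $J$ report $\theta$ and
obey. Then \eqref{eq:key} at the end of phase $B$ reads $|J|\,G_B(\theta)\le2KR$. Since
$|J|\ge K/2$, we get $G_B(I_B)\le4R$ for every outcome of the coins. The two bounds together
prove the lemma.
\end{proof}

\subsection{Proof of the theorem}
\begin{proof}[Proof of Theorem~\ref{thm:lb}]
Let $\ell=\log_2(2\min\{K,T\})$, and suppose for a contradiction that some algorithm has
expected regret at most $R=\frac1{80}\sqrt{T\ell}$ on every sequence. Let
$B=\lfloor\frac16\log_2\min\{K,T\}\rfloor$, so that $\ell<6B+7$.

If $B=0$, set $r^t(\theta)=\xi^t$ for all $t$ and $\theta$, where the $\xi^t$ are independent
uniform signs. Let every $y^t(\theta)$ be the sign of $\sum_s\xi^s$, with either sign at a
tie. Taking expectations in \eqref{eq:key} gives $\E|S_T|\le2R$. By \eqref{eq:walk},
$R\ge\sqrt{T/12}$, which contradicts $\ell<7$.

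If $B\ge1$, then $\ell<16B$, so $R<\sqrt{BT}/20$. Run the adversary of
Section~\ref{sec:adv}. By Lemma~\ref{lem:push} and $25^BB\le64^B\le T$, it makes fewer than
$0.3\cdot5^B\sqrt{BT}\le0.3T$ pushes. It makes at most $BL\le T/2+B\le0.7T$ tosses. It
therefore always stops before round $T$, which means that it completes all $B$ phases. Now
Lemma~\ref{lem:toss} gives the contradiction
\[
R\ge\frac B8\sqrt{\frac{T}{6B}}=\sqrt{\frac{BT}{384}}>\frac{\sqrt{BT}}{20}.
\]

The last claim of the theorem is trivial for $K=1$. For $K\ge2$, its hypothesis gives
$K^2\le2^{49}T$, so $\log_2K\le25\log_2(2T)$. Also $\log_2K\le\log_2(2K)$. Hence
$\ell\ge\frac1{25}\log_2K$, and the claim follows from the first one.
\end{proof}

\end{document}
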